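\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SK}{SK}
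\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title{Integrality in the Steinberg module,\\ one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church, Farb and Putman proved that for many principal ideal domains $\O$ of arithmetic type, the Steinberg module of the fraction field is generated by integral apartments. We give a short proof by comparing a lattice with its maximal sublattices. The arithmetic input is the same classical theorem on $\SL_2\O$ that they use. The rest is linear algebra, and the complex of partial bases does not appear. The argument also removes the hypothesis that excluded totally imaginary number rings with infinitely many units. We add short proofs of their converse theorem and of their lower bound for the top-degree cohomology of $\SL_n\O_K$.
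\end{abstract}

\section{Introduction}

\subsection{The Steinberg module and its apartments}

Let $V$ be a vector space of dimension $n\geq1$ over a field $K$. The flags of proper nonzero subspaces of $V$ are the simplices of the \emph{Tits building} of $V$. This complex has dimension $n-2$, and its top simplices, the complete flags, are called \emph{chambers}.

\begin{definition}[\textbf{Steinberg module}]
The \emph{Steinberg module} $\St(V)$ is the group of reduced $(n-2)$-cycles of the Tits building, with coefficients in $\Z$. We write $\St_n(K)=\St(K^n)$. For $n=1$ this group is $\Z$.
\end{definition}

A basis $v_1,\dots,v_n$ of $V$ gives an \emph{apartment class}
\begin{equation}\label{eq:apartment}
[v_1,\dots,v_n]=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\big(\Span{v_{\sigma(1)}}\subset\Span{v_{\sigma(1)},v_{\sigma(2)}}\subset\dots\subset\Span{v_{\sigma(1)},\dots,v_{\sigma(n-1)}}\big),
\end{equation}
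where angle brackets denote $K$-spans. These classes generate $\St(V)$, by the Solomon--Tits theorem \cite{So,Br}.

\subsection{When integral apartments generate}

Suppose now that $K$ is the fraction field of a Dedekind domain $\O$ with class group $\cl(\O)$.

\begin{definition}[\textbf{Integral apartment class}]
The class $[v_1,\dots,v_n]\in\St_n(K)$ is \emph{integral} if $\O^n$ is the direct sum of the modules $\Span{v_i}\cap\O^n$. When $\O$ is a principal ideal domain (PID), this says that the $v_i$ can be rescaled to a basis of $\O^n$.
\end{definition}

The rings of most interest are those of \emph{arithmetic type}. These are the rings $\O_S$ of $S$-integers in a global field, where $S$ is a finite nonempty set of places that includes the archimedean ones. The ring $\O_S$ has infinitely many units exactly when $|S|>1$. The purpose of this paper is to give a short proof of the following theorem.

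\begin{maintheorem}[\textbf{Integrality Theorem}]\label{thm:A}
Let $\O$ be either a Euclidean domain or a ring $\O_S$ of arithmetic type with $|S|>1$ and trivial class group. Then for every $n$ the integral apartment classes generate $\St_n(K)$.
\end{maintheorem}

The Euclidean case goes back to Ash--Rudolph \cite{AR}. Theorem~\ref{thm:A} is the main theorem of Church--Farb--Putman \cite[Theorem~A]{CFP}, except that they also require $S$ to contain a non-complex place. We do not need this hypothesis.

\begin{remark}
The proof in \cite{CFP} first shows that the complex of partial bases of $\O^n$ is Cohen--Macaulay. That takes a long induction over complexes attached to all the ideals of $\O$, using a refined stable range condition, PL Morse theory and Quillen's theorem on poset maps. Later generation theorems for general linear groups \cite{Sc,BeMS,X} also pass through complexes of partial bases. We neither use nor reprove the Cohen--Macaulay theorem.

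Another route is to show that $\O_S$ is Euclidean. For number rings of class number one with infinitely many units, Weinberger \cite{W} did this under the generalized Riemann hypothesis. For some families it is now known unconditionally, through deep analytic results; see for example \cite{Gr}. No such result is used here.
\end{remark}

The hypothesis on the class group cannot be dropped. The next theorem is \cite[Theorem~B]{CFP}, where $\cl(\O)$ is assumed to be finite.

\begin{maintheorem}[\textbf{Non-Integrality Theorem}]\label{thm:B}
If $\O$ is a Dedekind domain with nontrivial class group and $n\geq2$, then the integral apartment classes generate a proper subgroup of $\St_n(K)$.
\end{maintheorem}

\begin{remark}
The only rings of integers covered by neither theorem are the imaginary quadratic PIDs that are not Euclidean, those of discriminant $-19$, $-43$, $-67$ and $-163$. Miller--Patzt--Wilson--Yasaki \cite{MPWY} showed that integrality fails for these. Hence for a number field $K$ and $n\geq2$, integrality holds if and only if $K$ has class number one and is not one of these four fields. In \cite{MPWY} this classification was conditional on the generalized Riemann hypothesis.
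\end{remark}

\subsection{Cohomology in the top degree}

Let $\O_K$ be the ring of integers of a number field $K$, and let $\nu_n$ be the virtual cohomological dimension of $\SL_n\O_K$. Borel--Serre duality \cite{BS} identifies the cohomology in this degree with a space of coinvariants:
\begin{equation}\label{eq:duality}
\HH^{\nu_n}(\SL_n\O_K;\Q)\cong(\St_n(K)\otimes\Q)_{\SL_n\O_K}.
\end{equation}
Through this isomorphism, Theorem~\ref{thm:A} has the following consequence.

\begin{maintheorem}[\textbf{Vanishing Theorem}]\label{thm:C}
If $\O_K$ is Euclidean, or is a PID with infinitely many units, then $\HH^{\nu_n}(\SL_n\O_K;\Q)=0$ for all $n\geq2$.
\end{maintheorem}

This is due to Lee--Szczarba \cite{LS} for Euclidean rings, and to Church--Farb--Putman \cite[Theorem~C]{CFP} when $K$ has a real place. We also give a short proof of \cite[Theorem~D]{CFP}.

\begin{maintheorem}[\textbf{Non-Vanishing Theorem}]\label{thm:D}
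For every number field $K$ and all $n\geq2$, the space $\HH^{\nu_n}(\SL_n\O_K;\Q)$ has dimension at least $(|\cl(\O_K)|-1)^{n-1}$.
\end{maintheorem}

\subsection{Varying the lattice}

The idea behind Theorem~\ref{thm:A} is that every apartment is integral for \emph{some} lattice. So it is enough to show that the apartment of a basis of a lattice $M$ is a combination of integral apartments for $N$, whenever $N$ is the kernel of a surjection $\ell\colon M\to\O/\p$ with $\p$ maximal.

If $\ell$ kills a basis vector, that vector splits off from both lattices, and we use induction on $n$. If $\ell$ takes the same value on two basis vectors, it kills their difference, and we return to the first situation. In general, the theorem on $\SL_2\O$ lets us rewrite the first two vectors so that $\ell$ either kills one of them or takes the same value on it as on the third vector.

In the Euclidean setting, T\'oth \cite{T} and Gentili \cite{Ge} also work one prime at a time, for general Chevalley groups. Their step at $\p$ needs every nonzero residue class modulo $\p$ to contain a unit of a suitable localization. Our use of a third basis vector takes the place of that condition.

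\para{Outline of paper}
Standard facts about apartment classes are collected in \S\ref{sec:prelim}, and Theorem~\ref{thm:A} is proved in \S\ref{sec:A}. The remaining sections are not needed for it: \S\ref{sec:B} treats Theorem~\ref{thm:B}, and \S\ref{sec:CD} treats Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Apartment classes and lattices}\label{sec:prelim}

\para{Relations}
Set $[v_1,\dots,v_n]=0$ when the $v_i$ are linearly dependent. We use three standard properties, valid over any field; for the first two see \cite[\S2]{AR} or \cite{KS}.
\begin{enumerate}[label=(S\arabic*),itemsep=2pt]
\item\label{S1} The class $[v_1,\dots,v_n]$ is alternating, and is unchanged when a $v_i$ is multiplied by a nonzero scalar.
\item\label{S2} For nonzero $v_0,\dots,v_n\in V$ we have $\sum_i(-1)^i[v_0,\dots,\widehat{v}_i,\dots,v_n]=0$.
\item\label{S3} Let $U\subset V$ have dimension $m\geq1$, and let $w_1,\dots,w_{n-m}$ be a basis of a complement. Then $[u_1,\dots,u_m]\mapsto[u_1,\dots,u_m,w_1,\dots,w_{n-m}]$ defines a homomorphism $\St(U)\to\St(V)$.
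\end{enumerate}
To check \ref{S3} it suffices to append one vector $w$. By \eqref{eq:apartment}, the homomorphism is then given on chambers by
\[
(U_1\subset\dots\subset U_{m-1})\longmapsto\sum_{i=0}^m(-1)^{m-i}\big(U_1\subset\dots\subset U_i\subset U_i+\Span{w}\subset\dots\subset U_{m-1}+\Span{w}\big),
\]
where $U_0=0$ and $U_m=U$. In a plane, \eqref{eq:apartment} reads $[x,y]=(\Span{x})-(\Span{y})$, so any three nonzero vectors of a plane satisfy
\begin{equation}\label{eq:three}
[x,z]=[x,y]+[y,z].
\end{equation}

\para{Lattices}
Let $\O$ be a PID with fraction field $K$. A \emph{lattice} in $V$ is the $\O$-span of a basis of $V$. Any $\O$-module lying between two lattices is a lattice. If $M$ is a lattice and $U$ is a subspace, then $M\cap U$ is a lattice in $U$ and a direct summand of $M$.

\begin{definition}
For a lattice $M$ in $V$, let $\Int(M)\subset\St(V)$ be the subgroup generated by the apartment classes of the $\O$-bases of $M$. We say that \emph{integrality holds in dimension $n$} if $\Int(M)=\St(V)$ for every lattice $M$ in every $n$-dimensional space $V$.
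\end{definition}

Theorem~\ref{thm:A} says that integrality holds in all dimensions. It is trivial in dimension $1$. Note that $\Int(cM)=\Int(M)$ for $c\in K^\times$, by \ref{S1}. The inductive hypothesis will enter only through the following lemma.

\begin{lemma}\label{lem:hyperplane}
Let $n\geq2$, and assume that integrality holds in dimension $n-1$. Let $v_1,\dots,v_n$ be a basis of $V$, let $H=\Span{v_1,\dots,v_{n-1}}$, and let $N$ be a lattice in $V$. Then $[v_1,\dots,v_n]$ is a $\Z$-linear combination of classes $[e_1,\dots,e_{n-1},v_n]$ in which $e_1,\dots,e_{n-1}$ is a basis of $N\cap H$.
\end{lemma}

\begin{proof}
By assumption $[v_1,\dots,v_{n-1}]\in\Int(N\cap H)$. Append $v_n$ using \ref{S3}.
\end{proof}

\section{Integrality Theorem}\label{sec:A}

This section contains the proof of Theorem~\ref{thm:A}. In \S\S\ref{sec:input}--\ref{sec:assemble} the ring $\O=\O_S$ is a PID of arithmetic type with $|S|>1$. Euclidean domains are treated in \S\ref{sec:euclid}.

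\subsection{The arithmetic input}\label{sec:input}

For a nonzero ideal $I\subset\O$, let
\[
\Gamma_1(I)=\left\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2\O\ \middle|\ c\equiv0,\ d\equiv1\bmod I\right\}.
\]
Let $E(I)$ be the subgroup generated by the matrices $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\in\O$ and $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c\in I$. We quote two classical results.

\begin{itemize}[itemsep=2pt]
\item (Vaserstein \cite{V}, corrected by Liehl \cite{L}.) For $|S|>1$, the subgroup $E(I)$ is normal in $\Gamma_1(I)$, and $\Gamma_1(I)/E(I)\cong\SK_1(\O,I)$.
\item (Bass--Milnor--Serre \cite[Theorems~3.6 and~4.1]{BMS}.) The group $\SK_1(\O,I)$ is trivial if $S$ contains a non-complex place. Otherwise it is cyclic of order $\prod_q q^{j_q}$, the product being over the rational primes $q$. Here, if $K$ has $m$ roots of unity, $j_q$ is the integer in $[0,\ord_q(m)]$ nearest to
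\begin{equation}\label{eq:BMS}
\min_{\q\mid q}\left\lfloor\frac{\ord_\q(I)}{\ord_\q(q)}-\frac1{q-1}\right\rfloor.
\end{equation}
\end{itemize}

If $I$ is maximal then $\ord_\q(I)\leq1\leq\ord_\q(q)$. The number \eqref{eq:BMS} is then at most $0$, so every $j_q$ vanishes. This gives the only arithmetic fact that we need.

\begin{theorem}[Vaserstein, Liehl, Bass--Milnor--Serre]\label{thm:input}
For every maximal ideal $\p\subset\O$ we have $\Gamma_1(\p)=E(\p)$.
\end{theorem}

\begin{remark}
The proof in \cite{CFP} uses $\Gamma_1(I)=E(I)$ for all ideals $I$, which is why it needs a non-complex place. Some input of this kind is unavoidable: for a PID, integrality in dimension $2$ is equivalent to the generation of $\SL_2\O$ by elementary matrices.
\end{remark}

\subsection{Step 1: Planes}

We first translate Theorem~\ref{thm:input} into a statement about apartments. This step is a variant of the base case in \cite[\S2.4]{CFP}.

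\begin{lemma}\label{lem:plane}
Let $P$ be a lattice in a plane $W$, let $\p$ be a maximal ideal, and let $\ell\colon P\to\O/\p$ be a nonzero $\O$-linear map. Then $\St(W)$ is generated by the classes $[x,y]$ for which $x,y$ is a basis of $P$ and $\ell(y)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Call a vector \emph{primitive} if it belongs to a basis of $P$. For primitive $u$ and $v$, write $u\sim v$ if $[u,v]$ lies in the subgroup generated by the stated classes. By \eqref{eq:three} this is an equivalence relation. Every line contains a primitive vector, so we must show that there is only one equivalence class.

Every primitive $x$ is equivalent to a primitive vector on which $\ell$ is $1$. To see this, complete $x$ to a basis $x,y$. If $\ell(x)\neq0$, add a multiple of $x$ to $y$ to get $\ell(y)=1$; then $x\sim y$. If $\ell(x)=0$, then $x\sim y$ and $\ell(y)\neq0$, so the previous case applies to $y$.

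Every primitive $y$ with $\ell(y)=1$ lies in a basis $x,y$ with $\ell(x)=0$, since we may subtract multiples of $y$ from $x$. Fix one such basis $e_1,e_2$, and use it to identify $P$ with $\O^2$. Then $\ell$ is the second coordinate modulo $\p$. For any other such basis $x,y$, multiplying $x$ by a unit puts the matrix with columns $x,y$ in $\Gamma_1(\p)$. Hence every equivalence class meets the orbit $\Gamma_1(\p)e_2$.

The group $\Gamma_1(\p)$ preserves $P$ and $\ell$, so it permutes the equivalence classes. By Theorem~\ref{thm:input} it is generated by matrices that fix $e_1$ or fix $e_2$. Since $e_1\sim e_2$, each generator preserves the class of $e_2$. That class therefore contains the whole orbit $\Gamma_1(\p)e_2$, so it is the only class.
\end{proof}

\subsection{Step 2: Maximal sublattices}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:sublattice}
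Let $n\geq3$, and assume that integrality holds in dimension $n-1$. Let $N\subset M$ be lattices of rank $n$ with $M/N\cong\O/\p$ for a maximal ideal $\p$. Then $\Int(M)\subset\Int(N)$.
\end{proposition}

\begin{proof}
Let $\ell\colon M\to\O/\p$ be a surjection with kernel $N$, and let $v_1,\dots,v_n$ be a basis of $M$. We show that $[v_1,\dots,v_n]\in\Int(N)$. By \ref{S1} we may reorder the basis freely.

\smallskip\noindent\emph{Case 1: $\ell$ vanishes on a basis vector.}
Say $\ell(v_n)=0$, and let $H=\Span{v_1,\dots,v_{n-1}}$. Then $N=(N\cap H)\oplus\O v_n$. Appending $v_n$ to any basis of $N\cap H$ thus gives a basis of $N$, and Lemma~\ref{lem:hyperplane} proves the claim.

\smallskip\noindent\emph{Case 2: $\ell$ takes the same value on two basis vectors.}
Say $\ell(v_1)=\ell(v_2)$. By \eqref{eq:three} and \ref{S3},
\[
[v_1,v_2,v_3,\dots,v_n]=[v_1,v_1-v_2,v_3,\dots,v_n]+[v_1-v_2,v_2,v_3,\dots,v_n].
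\]
Both terms on the right come from bases of $M$ that fall under Case~1.

\smallskip\noindent\emph{Case 3: the general case.}
By Case~1 we may assume that every $\ell(v_i)$ is nonzero. Multiplying $\ell$ by a nonzero element of the field $\O/\p$ does not change its kernel, so we may assume that $\ell(v_3)=1$. Apply Lemma~\ref{lem:plane} to $P=\O v_1\oplus\O v_2$ and $\ell|_P$, and append $v_3,\dots,v_n$ using \ref{S3}. This writes $[v_1,\dots,v_n]$ as a $\Z$-linear combination of classes $[x,y,v_3,\dots,v_n]$ of bases of $M$ with $\ell(y)\in\{0,1\}$. If $\ell(y)=0$, Case~1 applies. If $\ell(y)=1=\ell(v_3)$, Case~2 applies.
\end{proof}

\subsection{Putting the steps together}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $\O=\O_S$]
We use induction on $n$. The case $n=2$ follows from Lemma~\ref{lem:plane}, with any choice of $\p$ and $\ell$. Let $n\geq3$, let $\Lambda$ be a lattice in $V$, and let $v_1,\dots,v_n$ be any basis of $V$. Let $M$ be the $\O$-span of the $v_i$, and choose $c\in K^\times$ with $c\Lambda\subset M$. The finitely generated torsion module $M/c\Lambda$ has a composition series. So there are lattices
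\[
M=M_0\supset M_1\supset\dots\supset M_r=c\Lambda
\]
with $M_{i-1}/M_i\cong\O/\p_i$ for maximal ideals $\p_i$. By Proposition~\ref{prop:sublattice},
\[
[v_1,\dots,v_n]\in\Int(M_0)\subset\Int(M_1)\subset\dots\subset\Int(M_r)=\Int(\Lambda).
\]
Apartment classes generate $\St(V)$, so $\Int(\Lambda)=\St(V)$.
\end{proof}

\subsection{Euclidean domains}\label{sec:euclid}

For completeness we include a version of the argument of Ash--Rudolph \cite{AR}. It does not need the Euclidean function to be multiplicative.

\begin{proof}[Proof of Theorem~\ref{thm:A} for Euclidean $\O$]
Let $\delta$ be a Euclidean function on $\O$. Let $M$ be a lattice of rank $n\geq2$, and assume by induction that integrality holds in dimension $n-1$. By Lemma~\ref{lem:hyperplane} and \ref{S1}, the group $\St(V)$ is generated by the classes $[e_1,\dots,e_{n-1},v]$ in which $e_1,\dots,e_n$ is a basis of $M$ and $v=\sum_i a_ie_i$ with $a_i\in\O$ and $a_n\neq0$. We show by induction on $\delta(a_n)$ that these classes lie in $\Int(M)$.

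For $i<n$, divide $a_i$ by $a_n$ with quotient $q_i$, and replace $e_n$ by $e_n+\sum_{i<n}q_ie_i$. This keeps $a_n$ and replaces each other $a_i$ by its remainder, so now $a_i=0$ or $\delta(a_i)<\delta(a_n)$ for $i<n$. By \ref{S2},
\[
[e_1,\dots,e_{n-1},v]=[e_1,\dots,e_n]+\sum_{i<n}\pm[e_1,\dots,\widehat{e}_i,\dots,e_n,v].
\]
The first term lies in $\Int(M)$. The $i$th term of the sum is zero if $a_i=0$. Otherwise it has the same form as the left side, with $a_i$ in place of $a_n$, so it lies in $\Int(M)$ by induction.
\end{proof}

\section{Non-Integrality Theorem}\label{sec:B}

From now on $\O$ is any Dedekind domain. We use Steinitz's classification \cite[\S1]{M}. A nonzero finitely generated projective $\O$-module is determined by its rank and its class in $\cl(\O)$, every class occurs in every positive rank, and the class is additive under direct sums. In particular, a projective module of rank $2$ has rank $1$ summands of every class.

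We detect non-integrality inside a single plane. A reduction to planes was carried out for PIDs in \cite{MPWY}, by a spectral sequence.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $e_1,\dots,e_n$ be the standard basis of $K^n$, and let $K^i=\Span{e_1,\dots,e_i}$. For a line $L\subset K^2$, set $\epsilon(L)=1$ if $L\cap\O^2$ is free and $\epsilon(L)=0$ otherwise. Define $\chi\colon\St_n(K)\to\Z$ by sending a chamber $U_1\subset\dots\subset U_{n-1}$ to $\epsilon(U_1)$ if $U_i=K^i$ for $2\leq i\leq n-1$, and to $0$ otherwise.

By \eqref{eq:apartment}, the map $\chi$ kills $[v_1,\dots,v_n]$ unless the basis can be reordered so that $\Span{v_1,\dots,v_i}=K^i$ for all $i\geq2$. For a basis in such an order,
\[
\chi[v_1,\dots,v_n]=\epsilon(\Span{v_1})-\epsilon(\Span{v_2}).
\]
If the apartment is integral, then $\O^2=(\Span{v_1}\cap\O^2)\oplus(\Span{v_2}\cap\O^2)$. The two summands have opposite classes, so either both are free or neither is. Thus $\chi$ kills every integral apartment class. On the other hand, $\O^2$ has a rank $1$ summand that is not free, and a nonzero vector $v$ in it satisfies $\chi[e_1,v,e_3,\dots,e_n]=1$.
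\end{proof}

\section{Vanishing and Non-Vanishing Theorems}\label{sec:CD}

\subsection{Vanishing}

The deduction of Theorem~\ref{thm:C} is that of \cite[\S4]{CFP}, which also treats twisted coefficients and $\GL_n\O_K$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Given a basis $v_1,\dots,v_n$ of $\O_K^n$, some element of $\SL_n\O_K$ carries it to $v_2,-v_1,v_3,\dots,v_n$. By \ref{S1} this element negates $[v_1,\dots,v_n]$, so that class vanishes in the rational coinvariants. Now apply Theorem~\ref{thm:A} and \eqref{eq:duality}.
\end{proof}

\subsection{Non-vanishing}

Let $M$ be a projective $\O$-module of rank $n$, and let $V=M\otimes_\O K$. For a subspace $U\subset V$, write $c(U)\in\cl(\O)$ for the class of $U\cap M$. Let $A$ be the free abelian group on the set $\cl(\O)$. The rule
\[
(U_1\subset\dots\subset U_{n-1})\longmapsto c(U_1)\otimes\dots\otimes c(U_{n-1})
\]
defines a $\GL(M)$-invariant homomorphism $\psi\colon\St(V)\to A^{\otimes(n-1)}$. This map and the next statement come from \cite[\S5.2]{CFP}, where the unwanted chambers are cancelled by an explicit involution. Here they cancel because an apartment class is a cycle.

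\begin{proposition}\label{prop:classes}
For $1\leq i<n$ let $a_i$ and $b_i$ be distinct elements of $\cl(\O)$. Then $V$ has a basis with
\[
\psi[v_1,\dots,v_n]=(b_1-a_1)\otimes\dots\otimes(b_{n-1}-a_{n-1}),
\]
where the differences are taken in $A$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If $F\subset V$ has codimension $2$, then $F\cap M$ has a complement of rank $2$ in $M$, and this complement has rank $1$ summands of every class. So $F$ lies in hyperplanes of every class.

Choose a hyperplane $H$ with $c(H)=b_{n-1}$. By induction, applied to $H\cap M$, it has a basis $v_1,\dots,v_{n-1}$ for which $t=\psi[v_1,\dots,v_{n-1}]$ is the product of the first $n-2$ factors above. For $i<n$, let $F_i\subset H$ be spanned by the $v_j$ with $j\neq i$, and choose a hyperplane $H_i\supset F_i$ of $V$ with $c(H_i)=a_{n-1}$. Then $H_i\neq H$, so $H_i\cap H=F_i$. The $n-1$ hyperplanes $H_i$ share a nonzero vector $v_n$, and $v_n\notin H$ because $\bigcap_iF_i=0$. Thus $v_1,\dots,v_n$ is a basis of $V$, and $H_i=F_i+\Span{v_n}$.

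Every chamber in \eqref{eq:apartment} ends in $H$ or in some $H_i$. Therefore
\[
\psi[v_1,\dots,v_n]=t\otimes b_{n-1}+t'\otimes a_{n-1}
\]
for some $t'\in A^{\otimes(n-2)}$. Since $[v_1,\dots,v_n]$ is a cycle, deleting the hyperplane from each of its chambers gives the zero chain. Hence $t+t'=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Proposition~\ref{prop:classes} to $M=\O_K^n$, with every $b_i$ trivial and the $a_i$ ranging over the nontrivial classes. This gives $(|\cl(\O_K)|-1)^{n-1}$ linearly independent elements in the image of $\psi$. Since $\psi$ factors through the $\SL_n\O_K$-coinvariants, the bound follows from \eqref{eq:duality}.
\end{proof}

\end{document}
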